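\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ (#3).}}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\newenvironment{guide}{\begin{quote}\small}{\end{quote}}
\DeclareMathOperator{\cl}{cl}

\title{The rigidity of atoms, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{guide}
\emph{Abstract.}
Atoms are the shapes of single cells in Hadzihasanovic's theory of
higher-categorical diagrams. That theory rests on a rigidity theorem: a morphism
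between two atoms of equal dimension is always an isomorphism. We give a short
proof, starting from the definitions. Such a morphism is surjective, and a
partition formula for the boundaries of a molecule shows that its domain and
codomain have the same number of elements. No use is made of layerings,
submolecules, substitution, or thinness.
\end{guide}

\section*{Introduction}

In practice, one specifies a higher-categorical diagram by drawing a shape and
labelling its cells. In the book \cite{Had24}, a shape $P$ is a face poset with
orientation data, and the $\omega$-category that it presents is generated by all
morphisms from \emph{atoms} to $P$. For a labelling to determine a diagram, these
generators should be just the cells of $P$. This is not evident. A morphism is
only asked to be bijective on the input and output faces of each element, so it
could conceivably identify two elements of high codimension. The following result
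rules this out.

\begin{thm*}
Every morphism between two atoms of equal dimension is an isomorphism.
\end{thm*}

This is \cite[Theorem 5.3.7]{Had24}, the result that the introduction of the book
singles out for its dependence on the whole preceding development. The proof
given there places each element in the interior of a unique boundary of the atom,
then between a unique pair of top-dimensional cells of that boundary, and shows
that morphisms respect these positions. It uses oriented thinness and the
existence of layerings. Behind these lie the graph of a molecule, uniqueness of
isomorphisms, the interchange law, and the calculus of submolecules and
substitution. We know of no other proof; later work such as \cite{Cha26} refers
back to the book.

We count elements instead. Think of a $k$-cell $x$ as a rewrite, which creates
the elements of its closure that are not in its input boundary $\partial^- x$.
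In a molecule $W$, nothing is created twice: the $k$-boundaries of $W$ are
disjoint unions
\[
  \partial_k^\alpha W \;=\; \partial_{k-1}^- W \;+
  \sum_{x \in \Delta_k^\alpha W} \bigl(\cl\{x\} \setminus \partial^- x\bigr),
\]
where $\Delta_k^\alpha W$ is the set of $k$-cells of $\partial_k^\alpha W$.
We call this, together with its dual, the \emph{partition formula}. It can be
proved by a direct induction on the constructors of molecules, because it
contains all that the induction needs of globularity. It then does two jobs.
Read in a single dimension, it shows that a morphism of atoms is bijective on the
sets $\Delta_k^\alpha$. Summed over all elements, it computes the size of an atom
from these sets and from atoms of lower dimension. The two atoms therefore have
the same size, and a surjection between them is a bijection.

\subsection*{What is not in the article}

We prove the theorem in full, and deduce that morphisms of regular directed
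complexes are local embeddings. We take only definitions from \cite{Had24}, and
prove every property of molecules that we use. We do not revisit the other
theorems of the book, such as those on Gray products, polygraphs, or geometric
realisation, nor the fact that molecules have no non-trivial automorphisms.

\subsection*{Structure of the article}

Section \ref{sec:molecules} contains the definitions. Section \ref{sec:partition}
proves the partition formula, and Section \ref{sec:atoms} proves the theorem.

\subsection*{Main sources of the article}

The following works are the closest to ours, or supplied ideas that we use.
\begin{itemize}
\item \emph{The algebra of directed complexes} \cite{Ste93} and \emph{Pasting in
multiple categories} \cite{Ste98}. Molecules and roundness originate in these two
articles of Steiner. So do the sets $\cl\{x\} \setminus \partial^\beta x$, whose
removal is the way boundaries are defined in \cite{Ste93}.
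\item \emph{Omega-categories and chain complexes} \cite{Ste04}. Steiner obtains
the lower faces of a cell by repeatedly taking positive and negative parts of a
boundary. The second expression in (\ref{eq:recover}) below is this recursion,
written with sets.
\item \emph{The word problem for computads} \cite{Mak05} and \emph{Regular
polygraphs and the Simpson conjecture} \cite{Hen18}. The idea of counting the
generators in a composite by inclusion and exclusion is Makkai's. Henry developed
it into a characterisation of his regular polygraphs, and our equation
(\ref{eq:additive}) is an identity of the same kind. Henry's framework is
compared with the present one in \cite{Cha26}, where the two are shown to
coincide up to dimension 3.
\item \emph{Combinatorics of higher-categorical diagrams} \cite{Had24}. Besides
the statement and the definitions, the formulas for the boundaries of a pasting
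and of a rewrite come from here (Sections 3.1 and 3.2), as does the plan of
descending through the boundaries of an atom (Lemmas 5.3.5 and 5.3.6). The
nearest relative of the partition formula is Lemma 4.3.19, which is deduced from
the theory of layerings.
\end{itemize}


\section{Molecules and their morphisms} \label{sec:molecules}

\begin{guide}
This section recalls the definitions from \cite{Had24} that are needed to state
the theorem. The letters $\alpha, \beta$ stand for signs in $\{+, -\}$, and
$+$, $\sum$ applied to sets denote disjoint unions.
\end{guide}

\begin{dfn}[Oriented graded poset]
For a subset $X$ of a poset, $\cl X$ is the set of elements lying below some
element of $X$, and $X$ is \emph{closed} if $X = \cl X$. The poset is
\emph{graded} if, for each $x$, the maximal chains of $\cl\{x\}$ have a common
finite length $\dim x$. We write $X_k$ for the set of $k$-dimensional elements of
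$X$, and $\dim X$ for the largest dimension of an element of $X$.

The \emph{faces} of $x$ are the elements that $x$ covers. They have dimension
$\dim x - 1$, and their set $\Delta x$ satisfies
$\cl\{x\} = \{x\} + \cl \Delta x$. An \emph{oriented graded poset} is a graded
poset in which each $\Delta x$ is split as $\Delta^- x + \Delta^+ x$, the
\emph{input} and \emph{output} faces. Closed subsets inherit this structure.
We put $\partial^\alpha x := \cl \Delta^\alpha x$.
\end{dfn}

\begin{dfn}[Morphism]
A function $f$ between oriented graded posets is a \emph{morphism} if it maps
$\Delta^\alpha x$ bijectively onto $\Delta^\alpha f(x)$ for every $x$ and
$\alpha$.
\end{dfn}

\begin{lem} \label{lem:morphisms}
A morphism $f$ preserves dimension and satisfies $f(\cl\{x\}) = \cl\{f(x)\}$ for
all $x$. If it is bijective, then it is an isomorphism.
\end{lem}
\begin{proof}
An element has dimension $0$ exactly when it has no faces, and
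$f(\Delta x) = \Delta f(x)$. The first two claims follow by induction on
$\dim x$. If $f$ is bijective, then $f^{-1}$ maps $\Delta^\alpha f(x)$
bijectively onto $\Delta^\alpha x$, so it is a morphism.
\end{proof}

\begin{dfn}[Boundaries]
Let $W$ be a finite closed subset of an oriented graded poset, and $k \geq 0$.
The set $\Delta_k^\alpha W$ consists of the $x \in W_k$ that do not belong to
$\Delta^{-\alpha} y$ for any $y \in W$. The \emph{boundary}
$\partial_k^\alpha W$ is the closure of $\Delta_k^\alpha W$ together with the
maximal elements of $W$ of dimension $< k$. We also put
\[
  \partial_{-1}^\alpha W := \varnothing, \qquad
  \partial_k W := \partial_k^- W \cup \partial_k^+ W, \qquad
  \partial W := \bigcup_{k < \dim W} \partial_k W.
\]
\end{dfn}

\begin{dfn}[Roundness]
We say that $W$ is \emph{globular} if
$\partial_k^\alpha \partial_m^\beta W = \partial_k^\alpha W$ whenever $k < m$,
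and \emph{round} if, in addition,
\begin{equation} \tag{R} \label{eq:R}
  \partial_k^- W \cap \partial_k^+ W = \partial_{k-1} W
  \qquad \text{for all } 0 \leq k < \dim W.
\end{equation}
Only (\ref{eq:R}) will play a role below.
\end{dfn}

\begin{dfn}[Molecules and atoms]
The \emph{molecules} form the least class containing every oriented graded poset
$W$ of one of the following forms, where $A$ and $B$ are closed subsets of $W$
that are themselves molecules.
\begin{enumerate}
\item (\emph{Point}). $W$ has a single element.
\item (\emph{Paste}). $W = A \cup B$, where
$A \cap B = \partial_j^+ A = \partial_j^- B$ for some $j \geq 0$ smaller than
both $\dim A$ and $\dim B$.
\item (\emph{Atom}). $W = (A \cup B) + \{\top\}$, where $A$ and $B$ are round of
the same dimension $n$, and
\[
  A \cap B = \partial A = \partial B, \qquad
  \partial_{n-1}^\pm A = \partial_{n-1}^\pm B, \qquad
  \Delta^- \top = A_n, \qquad \Delta^+ \top = B_n.
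\]
\end{enumerate}
Molecules are finite, by induction. Those that have a greatest element are called
\emph{atoms}. A \emph{regular directed complex} is an oriented graded poset in
which every $\cl\{x\}$ is an atom.
\end{dfn}

\begin{comm}
In \cite{Had24}, the last two clauses are phrased as pushouts of inclusions,
gluing two molecules along an isomorphism of boundaries. We have identified the
two molecules with their images in the glued poset.
\end{comm}


\section{The partition formula} \label{sec:partition}

\begin{guide}
The aim of this section is Proposition \ref{prop:partition}, which holds all that
we need to know about molecules. We prepare for it by computing the boundaries of
a union. Throughout, $W$, $A$, $B$ are finite closed subsets of one oriented
graded poset.
\end{guide}

\begin{lem} \label{lem:maximal}
The maximal elements of $\partial_k^\alpha W$ are the $x \in W$ with
$\dim x \leq k$ such that
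\begin{equation} \label{eq:maximal}
  \text{if $x$ is a face of $y \in W$, then $\dim y = k+1$ and
  $x \in \Delta^\alpha y$.}
\end{equation}
\end{lem}
\begin{proof}
Condition (\ref{eq:maximal}) says that $x \in \Delta_k^\alpha W$ when
$\dim x = k$, and that $x$ is maximal in $W$ when $\dim x < k$. So these elements
have closure $\partial_k^\alpha W$. They are pairwise incomparable, since none of
them is a face of an element of $W$ of dimension $\leq k$.
\end{proof}

We will freely use three immediate consequences:
$(\partial_k^\alpha W)_k = \Delta_k^\alpha W$; if $k \geq \dim W$, then
$\partial_k^\alpha W = W$; and if $\dim x = k$, then
$\partial_{k-1}^\alpha \cl\{x\} = \partial^\alpha x$.

\begin{lem} \label{lem:union}
Fix $k$ and $\alpha$, and write $X'$ for $\partial_k^\alpha X$.
\begin{enumerate}
\item If $A' = B'$, or if $A \cap B \subseteq A' \cap B'$, then
$(A \cup B)' = A' \cup B'$.
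\item If $A \cap B = B'$, then $(A \cup B)' = A'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M(X)$ be the set of maximal elements of $X'$. A closed set that contains $y$
contains the faces of $y$. Hence, by Lemma \ref{lem:maximal}, an element
$x \in A \cup B$ lies in $M(A \cup B)$ if and only if it lies in $M(X)$ for each
$X \in \{A, B\}$ that contains it.

For the first part, this gives $(A \cup B)' \subseteq A' \cup B'$. Conversely,
let $x$ be maximal in $A' \cup B'$. Under either hypothesis
$A \cap B' \subseteq A'$. So if $x \in A$, then $x \in A'$, and $x$ is maximal
there, that is, $x \in M(A)$. Likewise, if $x \in B$ then $x \in M(B)$. Thus
$x \in M(A \cup B)$.

For the second part, we have $M(B) \subseteq A$, so
$M(A \cup B) \subseteq M(A)$. Conversely, suppose that $x \in M(A)$ also lies in
$B$, hence in $B'$. By (\ref{eq:maximal}), $x$ is not a face of any element of
$B'$, because $B' \subseteq A$ and $\dim B' \leq k$. So $x \in M(B)$. It follows
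that $M(A) \subseteq M(A \cup B)$.
\end{proof}

\begin{lem} \label{lem:pure}
Suppose that $W$ satisfies \textup{(\ref{eq:R})}, and let $n := \dim W$. Then
$\Delta_k^- W \cap \Delta_k^+ W = \varnothing$ for all $k < n$, and
$W = \cl W_n$.
\end{lem}
\begin{proof}
The intersection lies in $\partial_{k-1} W$, which has no $k$-dimensional
elements. A maximal element of $W$ of dimension $k < n$ would belong to this
intersection.
\end{proof}

\begin{dfn}[The partition formula]
Write $[X]$ for the integer-valued indicator function of a set $X$. We say that
$W$ \emph{satisfies the partition formula} if, for all $k \geq 0$ and all signs
$\alpha, \beta$,
\begin{equation} \tag{P} \label{eq:P}
  [\partial_k^\alpha W] \;=\; [\partial_{k-1}^\beta W] \;+
  \sum_{x \in \Delta_k^\alpha W} [\,\cl\{x\} \setminus \partial^\beta x\,].
\end{equation}
Equivalently, the sets on the right are pairwise disjoint, with union
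$\partial_k^\alpha W$.
\end{dfn}

\begin{lem} \label{lem:lower}
Suppose that $A$ and $B$ satisfy \textup{(\ref{eq:P})}, and let $k < j$. Then
\begin{enumerate}
\item $\partial_k^\beta A \subseteq \partial_j^\alpha A$ for all
$\alpha, \beta$;
\item if $\partial_j^\alpha A = \partial_j^{\alpha'} B$ for some
$\alpha, \alpha'$, then $\partial_k^\beta A = \partial_k^\beta B$ for both
$\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
By iteration, it is enough to treat $k = j-1$. Formula (\ref{eq:P}) exhibits
$\partial_{j-1}^\beta A$ as the subset of $\partial_j^\alpha A$ that remains when
we remove $\cl\{x\} \setminus \partial^\beta x$ for each $j$-dimensional
$x \in \partial_j^\alpha A$. This description depends only on the set
$\partial_j^\alpha A$, and the same holds for $B$.
\end{proof}

\begin{prop} \label{prop:partition}
Every molecule $W$ satisfies \textup{(\ref{eq:P})}. Moreover, for each $x \in W$,
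the subset $\cl\{x\}$ is an atom satisfying \textup{(\ref{eq:R})}. In particular,
every atom satisfies both \textup{(\ref{eq:P})} and \textup{(\ref{eq:R})}.
\end{prop}
\begin{proof}
We use induction on the clauses that generate molecules. Both claims are clear
for (\emph{Point}).

\smallskip
(\emph{Paste}). Let $C := A \cap B = \partial_j^+ A = \partial_j^- B$. Every
element lies in $A$ or in $B$, so only (\ref{eq:P}) needs proof. The boundaries
of $W$ are as follows.
\begin{itemize}
\item For $k < j$, we have $\partial_k^\alpha A = \partial_k^\alpha B$ by Lemma
\ref{lem:lower}(2). This set equals $\partial_k^\alpha W$ by Lemma
\ref{lem:union}(1).
\item For $k = j$, Lemma \ref{lem:union}(2) gives
$\partial_j^- W = \partial_j^- A$ and, with $A$ and $B$ exchanged,
$\partial_j^+ W = \partial_j^+ B$.
\item For $k > j$, we have $\partial_k^\alpha A \cap \partial_k^\alpha B = C$ by
Lemma \ref{lem:lower}(1). Hence
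$\partial_k^\alpha W = \partial_k^\alpha A \cup \partial_k^\alpha B$ by Lemma
\ref{lem:union}(1), and
$\Delta_k^\alpha W = \Delta_k^\alpha A + \Delta_k^\alpha B$ as $\dim C < k$.
\end{itemize}
For $k \leq j$, then, formula (\ref{eq:P}) for $W$ is the same equation as
(\ref{eq:P}) for $A$ if $\alpha = -$, and for $B$ if $\alpha = +$. The last two
items also show that
\begin{equation} \label{eq:additive}
  [\partial_k^\alpha W] = [\partial_k^\alpha A] + [\partial_k^\alpha B] - [C]
  \qquad \text{for all } k \geq j.
\end{equation}
For $k > j$, subtract (\ref{eq:additive}) at $(k-1, \beta)$ from
(\ref{eq:additive}) at $(k, \alpha)$. The terms $[C]$ cancel, and (\ref{eq:P})
for $A$ and $B$ gives (\ref{eq:P}) for $W$.

\smallskip
(\emph{Atom}). By Lemma \ref{lem:pure}, $A = \partial^- \top$ and
$B = \partial^+ \top$. So $W = \cl\{\top\}$ is an atom, and
\[
  \partial_n^- W = A = \partial_n^- A, \qquad
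  \partial_n^+ W = B = \partial_n^+ B.
\]
For $k < n$, we have $\partial_k^\alpha A = \partial_k^\alpha B$, by hypothesis
and Lemma \ref{lem:lower}(2). Adjoining $\top$ does not affect (\ref{eq:maximal})
for such $k$, so Lemma \ref{lem:union}(1) gives
\[
  \partial_k^\alpha W = \partial_k^\alpha (A \cup B)
  = \partial_k^\alpha A = \partial_k^\alpha B \qquad \text{for } k < n.
\]
Thus (\ref{eq:P}) for $k \leq n$ is again inherited from $A$ or from $B$. For
$k = n+1$ it reads
$[W] = [\partial^\beta \top] + [W \setminus \partial^\beta \top]$, and for
$k > n+1$ it reads $[W] = [W]$.

Elements other than $\top$ lie in $A$ or in $B$, so it remains to check
(\ref{eq:R}) for $W$. For $k < n$ it is inherited from $A$. For $k = n$, using
Lemma \ref{lem:lower}(1),
\[
  \partial_n^- W \cap \partial_n^+ W = A \cap B = \partial A
  = \partial_{n-1} A = \partial_{n-1} W. \qedhere
\]
\end{proof}


\section{Morphisms of atoms} \label{sec:atoms}

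\begin{guide}
We now apply the partition formula twice. Going down in dimension, we match the
top-dimensional cells of corresponding boundaries. Going back up, we count.
\end{guide}

\begin{lem} \label{lem:descent}
Let $f\colon U \to V$ be a morphism between atoms of dimension $n$. For all
$0 \leq k < n$ and both signs $\beta$, it maps $\Delta_k^\beta U$ bijectively
onto $\Delta_k^\beta V$.
\end{lem}
\begin{proof}
Since $f$ preserves dimension, it sends the greatest element $\top_U$ to the
greatest element $\top_V$. As $\Delta_{n-1}^\beta U = \Delta^\beta \top_U$, and
likewise for $V$, the case $k = n-1$ holds by the definition of morphism.

Let $k < n-1$, and assume the claim for $k+1$. For $W \in \{U, V\}$, put
$E^\alpha W := (\partial_{k+1}^\alpha W)_k$. Take (\ref{eq:P}) at level $k+1$,
with signs $\alpha$ and $-\beta$, and keep only the $k$-dimensional elements.
This gives the disjoint union
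\[
  S^{\alpha,\beta} W \;:=\; E^\alpha W \setminus \Delta_k^{-\beta} W
  \;=\; \sum_{x \in \Delta_{k+1}^\alpha W} \Delta^\beta x .
\]
Now $f$ is bijective on the indexing sets by assumption, and on the summands
because it is a morphism. So it maps $S^{\alpha,\beta} U$ bijectively onto
$S^{\alpha,\beta} V$, for all $\alpha, \beta$.

By (\ref{eq:R}) at level $k+1$ and Lemma \ref{lem:pure}, we have
$E^- W \cap E^+ W = \Delta_k^- W + \Delta_k^+ W$. We can therefore recover
$\Delta_k^\beta W$ in two ways:
\begin{equation} \label{eq:recover}
  \Delta_k^\beta W \;=\; S^{-,\beta} W \cap S^{+,\beta} W
  \;=\; S^{+,\beta} W \setminus S^{+,-\beta} W .
\end{equation}
The first expression shows that $f$ maps $\Delta_k^\beta U$ injectively into
$\Delta_k^\beta V$. For surjectivity, use the second. Any
$y \in \Delta_k^\beta V$ is $f(x)$ for some $x \in S^{+,\beta} U$, and
$x \notin S^{+,-\beta} U$ because $y \notin S^{+,-\beta} V$. Hence
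$x \in \Delta_k^\beta U$.
\end{proof}

\begin{thm} \label{thm:main}
Every morphism $f\colon U \to V$ between two atoms of equal dimension is an
isomorphism.
\end{thm}
\begin{proof}
We use induction on the common dimension $n$. By Lemma \ref{lem:morphisms},
$f(U) = \cl\{f(\top_U)\} = V$, and it suffices to prove that $|U| = |V|$.

Put $w(x) := |\cl\{x\} \setminus \partial^- x|$. For $x \in U$, the restriction
$\cl\{x\} \to \cl\{f(x)\}$ of $f$ is a morphism between atoms of equal dimension,
by Proposition \ref{prop:partition}. If $\dim x < n$, it is an isomorphism by
induction, so $w(f(x)) = w(x)$.

For $W \in \{U, V\}$ and $0 \leq k < n$, taking sizes in (\ref{eq:P}) and
(\ref{eq:R}) gives
\[
  |\partial_k^\alpha W| = |\partial_{k-1}^- W|
     + \sum_{x \in \Delta_k^\alpha W} w(x),
  \qquad
  |\partial_k W| = |\partial_k^- W| + |\partial_k^+ W| - |\partial_{k-1} W|.
\]
By Lemma \ref{lem:descent}, the sum of the $w(x)$ is the same for $U$ and for
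$V$. Starting from the empty boundaries at $k = -1$, we conclude that
$|\partial_k^\alpha U| = |\partial_k^\alpha V|$ and
$|\partial_k U| = |\partial_k V|$ for all $k < n$. Finally,
\[
  |U| = 1 + |\partial_{n-1} U| = 1 + |\partial_{n-1} V| = |V|. \qedhere
\]
\end{proof}

\begin{exm}[The count in dimension 2]
Let $U$ be a 2-dimensional atom with $p$ input edges and $q$ output edges. Each
0-boundary is a single vertex, and each edge $x$ has $w(x) = 2$, since it creates
itself and its target. So $|\partial_1^- U| = 1 + 2p$ and
$|\partial_1^+ U| = 1 + 2q$, and $|U| = 1 + 2(p+q)$, the number of cells of a
polygon with $p + q$ sides.
\end{exm}

\begin{cor} \label{cor:local}
Let $f\colon P \to Q$ be a morphism of regular directed complexes. For each
$x \in P$, it restricts to an isomorphism $\cl\{x\} \to \cl\{f(x)\}$; that is,
$f$ is a local embedding. In particular, every morphism from an atom to $Q$ is an
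isomorphism onto $\cl\{y\}$ for a unique $y \in Q$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:morphisms}, the restriction is a morphism between atoms of
equal dimension, so Theorem \ref{thm:main} applies. An atom is a regular directed
complex by Proposition \ref{prop:partition}, and we may take $x$ to be its
greatest element.
\end{proof}

\begin{comm}
Corollary \ref{cor:local} comprises \cite[Corollaries 5.3.8 and 5.3.9]{Had24}. It
is the step that indexes the generators of the $\omega$-category presented by $Q$
by the elements of $Q$, so that a diagram of shape $Q$ is determined by its
labels \cite[Proposition 5.3.15]{Had24}.
\end{comm}

\begin{comm}
The constructors of molecules play no part in this section. The proof of Theorem
\ref{thm:main} applies to any two finite oriented graded posets of equal
dimension, each with a greatest element, in which every $\cl\{x\}$ satisfies
(\ref{eq:P}) and (\ref{eq:R}).
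\end{comm}


\end{document}
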